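\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\H{{\cal H}}
\def\V{{\cal V}}
\def\E{{\cal E}}
\def\Ad{{\mathrm{Ad}}\,}
\def\Diff{{\mathrm{Diff}}}
\def\Vir{{\mathrm{Vir}}}

\title{\huge Mutual Information in Arbitrary Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using spatial derivatives and the stress-energy tensor on non-smooth vector fields, we attach a diffeomorphism covariant operator valued weight to every multi-interval inclusion of a conformal net. It gives an exact relation between the vacuum mutual information of $n$ intervals and that of their complement, with no rationality assumption. For completely rational nets this proves a conjecture of Xu for all $n$. We then show, for every conformal net, that the mutual information of two intervals minus its expected logarithmic singularity decreases to $-\frac12\ln\mu$, where $\mu\in[1,\infty]$ is the global index. Thus the asymptotic formula of Longo and Xu has a finite constant term if and only if the net is completely rational. We also obtain the logarithmic coefficient for two-dimensional theories with Haag duality, rational or not.
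\end{abstract}

\newpage

\section{Introduction}

The von Neumann entropy of a local algebra in quantum field theory is infinite, but its divergence carries universal information. In conformal field theory the best known instance is a logarithm with coefficient $c/6$ for each chirality \cite{CC}. A rigorous substitute for the entropy is the mutual information of separated regions, defined through Araki's relative entropy.

Longo and Xu \cite{LX} computed this quantity for free fermions. They deduced that, in a finite index subnet of a free fermion net, the mutual information of $(a_1,a_2-\epsilon)$ and $(a_2,b_2)$ is
\begin{equation}\label{LXf}
\frac c6\ln\frac{(a_2-a_1)(b_2-a_2)}{(b_2-a_1)\,\epsilon}-\frac12\ln\mu+o(1),
\end{equation}
where $c$ is the central charge and $\mu$ the global index. They conjectured the same for all completely rational nets. Xu \cite{X20} then conjectured an exact identity for $n$ intervals, and proved it for lattice nets and for nets linked to free fermions by finite index inclusions.

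The strongest results we know are in the recent paper \cite{X26}. There Xu proves that the mutual information is finite in every conformal net. He also proves the identity for $n=2$, and with it \eqref{LXf}, for all completely rational nets. The case $n\ge3$ is not treated. For nets that are not completely rational the conditional expectation in the identity need not exist, and the upper bound of \cite{X26} grows at least like $\epsilon^{-1/2}$.

In this paper we remove both restrictions. Let $E$ be a union of $n$ intervals with disjoint closures, $E'$ the interior of its complement, and $\omega$ the vacuum state. Write $F(E)$ for the relative entropy of $\omega$ with respect to the product of its restrictions to the components of $E$. Write $e^{\ell(E)}$ for the product of the chord lengths of the components of $E$, divided by the same product for $E'$. The main results are:

1) Theorem \ref{main1}: Every conformal net $\A$ has a canonical diffeomorphism covariant family of operator valued weights $W_E:\A(E')'\to\A(E)$, and
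\[
\frac c6\,\ell(E)-F(E)+F(E')=S(\omega,\omega W_E).
\]
If $\A$ is completely rational, $W_E$ is $\mu^{(n-1)/2}$ times the conditional expectation. This proves the conjecture of \cite{X20} for all $n$.

2) Theorem \ref{main2}: For two intervals $F$ is a function of $\ell$, and in every conformal net
\[
F(\ell)-\frac c6\,\ell\ \searrow\ -\frac12\ln\mu\in[-\infty,0]\qquad(\ell\to\infty).
\]
Hence $F$ never diverges faster than $\frac c6\ln\frac1\epsilon$. Moreover the conjecture of \cite{LX} has a converse: a net whose mutual information stays within a bounded distance of the logarithm in \eqref{LXf} is completely rational.

3) Theorem \ref{main3}: Under standard assumptions, a two-dimensional conformal net with Haag duality for two double cones has logarithmic coefficients $c_\pm/6$. Its chiral subnets need not be rational. For such nets this answers a question of Kudler-Flam \cite[\S4]{KF}. Without a hypothesis of this kind the answer is negative, as the Virasoro nets with $c>1$ show.

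When $\mu=\infty$ we do not determine the rate at which $F(\ell)-\frac c6\ell$ diverges.

Several ideas come from earlier work. The comparison of $E$ and $E'$ through the spatial derivative of product states with geometric modular flow is the method of \cite{X26}, which builds on \cite{KL}. Operator valued weights were obtained from geometric flows, in the setting of sectors, in \cite{Lo,BCL}. Connes cocycles were expressed by the stress-energy tensor in \cite{Hol,Pan}. Our limit argument extends to weights those of \cite{LX,X25}. The new ingredients are the covariance of $W_E$ and its monotonicity in $E$. The first produces the coefficient $c/6$ from the Virasoro cocycle, with no comparison to a solvable model. The second replaces the structure theory of finite index inclusions.

After the preliminaries in \S\ref{prelim}, we construct $W_E$ and prove the identity in \S\ref{duality}. Singular limits, examples and two-dimensional nets are the subject of \S\ref{singular}.

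\section{Preliminaries}\label{prelim}

\subsection{Spatial derivatives and operator valued weights}

All weights and operator valued weights are normal, semifinite and faithful. Let $M$ be a von Neumann algebra on $\H$. For weights $\varphi$ on $M$ and $\chi$ on $M'$, we denote Connes' spatial derivative by $\Delta(\varphi/\chi)$. An operator valued weight $W:M\to N$ takes values in the extended positive part of $N$, and $W(a^*ya)=a^*W(y)a$ for $a\in N$. We set $\|A\zeta\|=\infty$ when $\zeta$ is not in the domain of $A$. The following facts are in \cite{Con,Haa,Kos1}.

\begin{theorem}\label{facts}
(1) $\Delta(\varphi/\chi)^{it}$ implements $\sigma^\varphi_t$ on $M$ and $\sigma^\chi_{-t}$ on $M'$. Also $\Delta(\chi/\varphi)=\Delta(\varphi/\chi)^{-1}$ and
\[
\Delta(\varphi_1/\chi_1)^{it}=[D\varphi_1:D\varphi]_t\,[D\chi_1:D\chi]_{-t}\,\Delta(\varphi/\chi)^{it}.
\]

(2) If $\chi$ is given by a cyclic and separating vector $\xi$, then $\|\Delta(\varphi/\chi)^{1/2}y\xi\|^2=\varphi(yy^*)$ for $y\in M$. The vectors $y\xi$ with $\varphi(yy^*)<\infty$ form a core for $\Delta(\varphi/\chi)^{1/2}$.

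(3) A continuous one-parameter unitary group implementing $\sigma^\chi_{-t}$ on $M'$ equals $\Delta(\varphi/\chi)^{it}$ for a unique weight $\varphi$ on $M$.

(4) Let $N\subset M$, with weights $\varphi$ on $N$ and $\hat\varphi$ on $M$. Then $\hat\varphi=\varphi W$ for an operator valued weight $W:M\to N$ if and only if $\sigma^{\hat\varphi}$ restricts to $\sigma^\varphi$. In this case $W$ is unique, and $[D\varphi_1W:D\varphi W]=[D\varphi_1:D\varphi]$ for all weights $\varphi_1$ on $N$.

(5) For $W:M\to N$ there is a unique $W^{-1}:N'\to M'$ with $\Delta(\varphi W/\chi)=\Delta(\varphi/\chi W^{-1})$ for all weights $\varphi$ on $N$ and $\chi$ on $M'$. The index of a conditional expectation $\E$ between factors is $\E^{-1}(1)$.
\end{theorem}

By (1), (3) and (4), if $N'\cap M=\mathbb C$ then any two operator valued weights $M\to N$ are proportional.

\subsection{Relative entropy with respect to a weight}

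Let $\Omega$ be a cyclic and separating unit vector for $M$. We write $\omega$ for its vector state on any algebra, and $\langle X\rangle=\langle\Omega,X\Omega\rangle$. For a weight $\varphi$ on $M$ let $\nu$ be the spectral measure of $\Delta(\varphi/\omega)$ in $\Omega$. If $\ln\lambda$ is $\nu$-integrable we say that the relative entropy is \emph{finite}, and put
\[
S(\omega,\varphi)=-\int\ln\lambda\,d\nu(\lambda).
\]
For states this is Araki's relative entropy, whose monotonicity, chain rule and continuity along increasing algebras we use freely \cite[Ch.~5]{OP}. Since $\int\lambda\,d\nu=\varphi(1)$, Jensen's inequality gives
\begin{equation}\label{jensen}
S(\omega,\varphi)\ge-\ln\varphi(1).
\end{equation}
Kosaki's formula \cite{Kos2} holds for weights in the following form.

\begin{lemma}\label{kosaki}
For $s>0$ let
\[
k(s)=\inf_{y\in M}\big\{\|(1-y)\Omega\|^2+s^{-1}\varphi(yy^*)\big\}.
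\]
If $S(\omega,\varphi)$ is finite, it equals the absolutely convergent integral $\int_0^\infty\big(\frac1{1+s}-k(s)\big)\frac{ds}s$.
\end{lemma}

\begin{proof}
By Theorem \ref{facts}(2), $k(s)$ is the infimum of $\|\Omega-\zeta\|^2+s^{-1}\|\Delta(\varphi/\omega)^{1/2}\zeta\|^2$ over all $\zeta$. By the spectral theorem this is $\int\frac\lambda{\lambda+s}\,d\nu$. Now
\begin{equation}\label{log}
-\ln\lambda=\int_0^\infty\Big(\frac1{1+s}-\frac\lambda{\lambda+s}\Big)\frac{ds}s,
\end{equation}
and for each $\lambda$ the integrand has constant sign. So Fubini's theorem applies.
\end{proof}

Call a strongly continuous path of unitaries $u_t$ \emph{regular with slope} $a\in\mathbb R$ if
\[
\int_0^1\|(u_t-1)\Omega\|^2\,\frac{dt}{t^2}<\infty,\qquad \langle u_t\rangle=1-iat+o(t)\quad(t\downarrow0).
\]

\begin{lemma}\label{slope}
(1) If $u_t,v_t$ are regular with slopes $a,b$, then $u_t^*$ and $u_tv_t$ are regular with slopes $-a$ and $a+b$.

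(2) For $K$ selfadjoint, $e^{-itK}$ is regular if and only if its spectral measure in $\Omega$ has a finite first absolute moment. The slope is then the mean of this measure.

(3) For either sign, $[D\varphi:D\omega]_{\pm t}$ is regular if and only if $S(\omega,\varphi)$ is finite. The slope is then $\pm S(\omega,\varphi)$.
\end{lemma}

\begin{proof}
(1) We have $\|(u_t^*-1)\Omega\|^2=\|(u_t-1)\Omega\|^2=2\,\mathrm{Re}(1-\langle u_t\rangle)=o(t)$. Hence $\langle(u_t-1)(v_t-1)\rangle=o(t)$, which gives the slope of the product. The integral condition follows from $\|(u_tv_t-1)\Omega\|\le\|(u_t-1)\Omega\|+\|(v_t-1)\Omega\|$.

(2) The function $\int_0^1|e^{-it\lambda}-1|^2t^{-2}dt$ is continuous in $\lambda$ and asymptotic to $\pi|\lambda|$ at infinity. The slope is found by dominated convergence.

(3) Apply (2), using $[D\varphi:D\omega]_t\Omega=\Delta(\varphi/\omega)^{it}\Omega$.
\end{proof}

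The next statement extends \cite[Lemma 3.1]{X26} to operator valued weights.

\begin{proposition}\label{sumrule}
Let $\Omega$ be cyclic and separating for $N$ and for $M\supset N$, and let $W:M\to N$ be an operator valued weight. Let $\varphi$ on $N$ and $\chi$ on $M'$ be faithful normal states with $S(\omega,\varphi)$ and $S(\omega,\chi)$ finite. Suppose that $\Delta(\varphi W/\chi)=e^{-K}$ with $\Omega$ in the domain of $K$. Then $S(\omega,\omega W)$ is finite and
\[
S(\omega,\varphi)-S(\omega,\chi)+S(\omega,\omega W)=\langle K\rangle .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{facts}(1) and (4),
\[
e^{-itK}=[D\varphi:D\omega]_t\,[D\chi:D\omega]_{-t}\,\Delta(\omega W/\omega)^{it}.
\]
The left side and the two cocycles are regular. By Lemma \ref{slope} so is the last factor, and the slopes add.
\end{proof}

\subsection{Conformal nets and the stress-energy tensor}\label{nets}

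An interval is an open, connected, non-empty and non-dense subset of $S^1$. Throughout, $\A$ is a conformal net: an irreducible local net of positive energy on $S^1$ with vacuum vector $\Omega$. It is covariant under a projective unitary representation $U$ of the group $\Diff$ of orientation preserving diffeomorphisms, and $U(\gamma)$ commutes with $\A(I)$ when $\gamma$ is the identity on $I$. We recall two standard properties; the second is proved in \cite{MTW}.

\begin{itemize}
\item[(N1)] $\A(I)$ is a factor, generated by the $\A(J)$ with $\bar J\subset I$. The vacuum is cyclic and separating for it, and $\A(I)'=\A(I')$.
\item[(N2)] Algebras of intervals with disjoint closures generate their tensor product.
\end{itemize}

We identify real functions $f$ on $\mathbb R/2\pi\mathbb Z$ with vector fields $f\partial_\theta$. We write $\gamma_*$ for the push-forward and $\gamma^*$ for the pull-back. Let $\V$ be the space of real $C^1$, piecewise smooth functions. For $f\in\V$ put $T(f)=\sum_k\hat f_kL_k$, where $L_k$ are the Virasoro generators. For smooth $f$, the group $e^{itT(f)}$ implements the flow of $f$.

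\begin{itemize}
\item[(T1)] $T(f)$ is essentially selfadjoint on every core for $L_0$, and
\[
\|T(f)v\|\le C\sum_k|\hat f_k|(1+|k|^{3/2})\,\|(1+L_0)v\|.
\]
We use the same symbol for its closure. Note that $\langle T(f)\rangle=0$.
\item[(T2)] If $f$ is supported in $\bar I$, then $e^{itT(f)}\in\A(I)$.
\item[(T3)] For $\gamma\in\Diff$ we have $U(\gamma)T(f)U(\gamma)^*=T(\gamma_*f)+r(\gamma,f)$, where
\[
r(\gamma,f)=-\frac c{24\pi}\int_0^{2\pi}\Big(\frac{\gamma'''}{\gamma'}-\frac32\Big(\frac{\gamma''}{\gamma'}\Big)^2+\frac{\gamma'^2-1}2\Big)f\,d\theta .
\]
\end{itemize}

For (T1) and (T2) see \cite[\S4]{CW} and \cite[\S2]{Wei}. For smooth $f$, (T3) is the usual transformation law \cite{FH}. A function in $\V$ has Fourier coefficients $O(|k|^{-3})$, so it is a limit of smooth functions in the Sobolev space $H^{9/4}$. The norm of this space dominates the sum in (T1), and $\gamma_*$ is bounded on it. Hence (T3) passes to the limit on the smooth vectors for $L_0$, which form a $U$-invariant common core.

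For $I=(a,b)$ let $r_I=2\sin\frac{b-a}2$ be the chord length, and let
\[
\beta_I(\theta)=\frac{\cos(\theta-\frac{a+b}2)-\cos\frac{b-a}2}{\sin\frac{b-a}2}.
\]
This is the M\"obius vector field vanishing at $a$ and $b$ with $\beta_I'(a)=1$ and $\beta_I'(b)=-1$. We have $\beta_{I'}=-\beta_I$. By the Bisognano--Wichmann theorem, the modular operator of $(\A(I),\Omega)$ is
\begin{equation}\label{BW}
\Delta_I=e^{-2\pi T(\beta_I)} .
\end{equation}

An \emph{$n$-interval} $E$ is a union of $n$ intervals with disjoint closures. We label the components of $E$ and $E'$ in cyclic order as $I_0,\dots,I_{2n-1}$, the even ones belonging to $E$. Put
\[
\A(E)=\bigvee_{k\ \rm even}\A(I_k),\qquad \hat\A(E)=\A(E')',\qquad \ell(E)=\sum_k(-1)^k\ln r_{I_k}.
\]
Then $\A(E)\subset\hat\A(E)$ are factors, and $\Omega$ is cyclic and separating for both.

The global index $\mu$ is the minimal index of this inclusion for $n=2$. It is $\infty$ if there is no conditional expectation of finite index. If $\mu<\infty$ the net is called completely rational. It is then strongly additive \cite{LX04}, and the $n$-interval inclusion is irreducible of index $\mu^{n-1}$ \cite{KLM}.

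Let $\psi_E$ be the product of the restrictions of $\omega$ to the components of $E$. Set
\[
F(E)=S(\omega,\psi_E),\qquad G(E)=\frac c6\sum_{k\ \rm even}\ln r_{I_k}-F(E).
\]
Here $G$ is the regularized entropy of \cite{LX,X20}. For $n=2$, $e^{\ell(E)}$ is a cross ratio, and by M\"obius invariance $F(E)$ is a function $F(\ell)$ of $\ell=\ell(E)$. Then $F(E')=F(-\ell)$. We need one result of Xu, which rests on the trace class theorem of Henriques and Tener \cite{HT}.

\begin{theorem}[{\cite[Th.~1.1 and \S2.3]{X26}}]\label{finite}
In every conformal net, $F(E)<\infty$ for all $n$-intervals $E$, and $F(\ell)\to0$ as $\ell\to-\infty$.
\end{theorem}

\section{Mutual information of complementary regions}\label{duality}

\subsection{Geometric states on one interval}

For $\gamma\in\Diff$ let $\omega^\gamma=\omega\circ\Ad U(\gamma)$. Its restriction to $\A(I)$ depends only on $\gamma|_I$. We write $S_I(\omega,\omega^\gamma)$ for the relative entropy on $\A(I)$. Put
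\[
\beta_I^\gamma=\gamma^*\beta_{\gamma I},\qquad V_f(t)=e^{-2\pi itT(f)} .
\]
By \eqref{BW} and (T3), $V_{\beta^\gamma_I}(t)$ implements the modular group of $\omega^\gamma$ on $\A(I)$. The derivative of a vector field at a zero is invariant under diffeomorphisms. So $\beta^\gamma_I$ and $\beta_I$ agree to first order at the end points of $I$, and $(\beta_I^\gamma-\beta_I)1_I\in\V$.

\begin{lemma}\label{local}
Let $f\in\V$, and fix a sign.

(1) If $f=\pm\beta_I^\gamma$ on $I$, then $\Ad V_f(t)=\sigma^{\omega^\gamma}_{\pm t}$ on $\A(I)$.

(2) Let $f=\pm\beta_I$ on $I$ and $h=\pm(\beta_I^\gamma-\beta_I)1_I$. Then $S_I(\omega,\omega^\gamma)$ is finite and
\[
[D\omega^\gamma:D\omega]_{\pm t}\,V_f(t)=e^{\mp itS_I(\omega,\omega^\gamma)}\,V_{f+h}(t),
\]
where the cocycle is that of $\A(I)$.
\end{lemma}

\begin{proof}
Let $g,h\in\V$. Suppose that $V_g$ normalizes $\A(J)$ and that $h$ is supported in $\bar J$. By (T1), Trotter's formula applies to $T(g)+T(h)$. It shows that $V_{g+h}(t)V_g(-t)$ is the strong limit, as $m\to\infty$, of the ordered products
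\[
\prod_{j=0}^{m-1}\Ad V_g(jt/m)\big(V_h(t/m)\big).
\]
By (T2) we conclude that
\begin{equation}\label{trotter}
V_{g+h}(t)V_g(-t)\in\A(J).
\end{equation}

(1) Apply \eqref{trotter} with $g=\pm\beta^\gamma_I$, $h=f-g$ and $J=I'$. It shows that $V_f$ and $V_g$ act in the same way on $\A(I)$.

(2) By (1) and \eqref{trotter}, $u_t=V_{f+h}(t)V_f(-t)$ lies in $\A(I)$. It is a cocycle for $\sigma^\omega_{\pm t}$, and $\Ad u_t\circ\sigma^\omega_{\pm t}=\sigma^{\omega^\gamma}_{\pm t}$. The Connes cocycle has the same properties and $\A(I)$ is a factor. Hence $[D\omega^\gamma:D\omega]_{\pm t}=e^{\mp ita}u_t$ for some real $a$. By (T1) and Lemma \ref{slope}, $u_t$ is regular with slope $0$. Lemma \ref{slope}(3) now gives $S_I(\omega,\omega^\gamma)=a$.
\end{proof}

\begin{lemma}\label{second}
If $\gamma_\tau$ is a smooth path in $\Diff$ with $\gamma_0=\mathrm{id}$, then $S_I(\omega,\omega^{\gamma_\tau})=O(\tau^2)$.
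\end{lemma}

\begin{proof}
Choose an interval $L\supset\bar I$ and a smooth function $\chi$, supported in $L$ and equal to $1$ near $\bar I$. For small $\tau$ we may replace $\gamma_\tau$ by the diffeomorphism $\theta\mapsto\theta+\chi(\theta)(\gamma_\tau(\theta)-\theta)$. This does not change the state on $\A(I)$. Now $u=U(\gamma_\tau)\in\A(L)$, so for $\A(L)$ we have $\Delta(\omega^{\gamma_\tau}/\omega)=u^*\Delta_Lu$. By monotonicity, \eqref{BW} and (T3),
\[
0\le S_I(\omega,\omega^{\gamma_\tau})\le S_L(\omega,\omega^{\gamma_\tau})=2\pi\,r(\gamma_\tau^{-1},\beta_L).
\]
The right side is a smooth non-negative function of $\tau$ that vanishes at $0$. It is therefore $O(\tau^2)$.
\end{proof}

\subsection{The canonical operator valued weight}

For an $n$-interval $E$, let $f_E$ be equal to $(-1)^k\beta_{I_k}$ on $\bar I_k$. Values and first derivatives match at the end points, so $f_E\in\V$. Put
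\[
K_E=2\pi T(f_E)+\frac c6\,\ell(E).
\]
By Lemma \ref{local}(1), $e^{-itK_E}$ implements $\sigma_t^{\psi_E}$ on $\A(E)$ and $\sigma_{-t}^{\psi_{E'}}$ on $\A(E')$. By Theorem \ref{facts}(3), it equals $\Delta(\hat\psi/\psi_{E'})^{it}$ for a weight $\hat\psi$ on $\hat\A(E)$. The modular group of $\hat\psi$ restricts to that of $\psi_E$. So Theorem \ref{facts}(4) justifies the following definition.

\begin{definition}\label{defW}
$W_E:\hat\A(E)\to\A(E)$ is the unique operator valued weight such that
\[
\Delta(\psi_EW_E/\psi_{E'})=e^{-K_E}.
\]
\end{definition}

Since $K_{E'}=-K_E$, Theorem \ref{facts}(1) and (5) give
\begin{equation}\label{dual}
W_E^{-1}=W_{E'} .
\end{equation}
The vacuum product states can be replaced by other geometric ones.

\begin{proposition}\label{change}
Let $\gamma_0,\dots,\gamma_{2n-1}\in\Diff$. Let $\phi$ on $\A(E)$ and $\phi'$ on $\A(E')$ be the product states with factors $\omega^{\gamma_k}|_{\A(I_k)}$. Let $f\in\V$ be equal to $(-1)^k\beta_{I_k}^{\gamma_k}$ on $I_k$. Then
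\[
-\ln\Delta(\phi W_E/\phi')=2\pi T(f)+\frac c6\,\ell(E)+\sum_k(-1)^kS_{I_k}(\omega,\omega^{\gamma_k}).
\]
\end{proposition}

\begin{proof}
The Connes cocycle of two product states is the product of the cocycles of their factors. By Theorem \ref{facts}(1) and (4),
\[
\Delta(\phi W_E/\phi')^{it}=\Big(\prod_k[D\omega^{\gamma_k}:D\omega]_{(-1)^kt}\Big)e^{-itK_E},
\]
where the $k$-th cocycle is that of $\A(I_k)$. These cocycles commute. Apply Lemma \ref{local}(2) once for each $k$. The $k$-th step changes the vector field only on $I_k$, from $f_E$ to $f$.
\end{proof}

\subsection{Covariance from the Virasoro cocycle}

The constant in $K_E$ was chosen so that the following holds.

\begin{theorem}\label{cov}
For all $\gamma\in\Diff$ we have $W_{\gamma E}\circ\Ad U(\gamma)=\Ad U(\gamma)\circ W_E$.
\end{theorem}

\begin{proof}
Put $W^\gamma=\Ad U(\gamma)^*\circ W_{\gamma E}\circ\Ad U(\gamma)$. Take all $\gamma_k=\gamma$ in Proposition \ref{change}. Then $\phi$ and $\phi'$ are the compositions of $\psi_{\gamma E}$ and $\psi_{\gamma E'}$ with $\Ad U(\gamma)$, and $f=\gamma^*f_{\gamma E}$. By (T3),
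\[
-\ln\Delta(\phi W^\gamma/\phi')=U(\gamma)^*K_{\gamma E}U(\gamma)=2\pi T(f)-2\pi r(\gamma,f)+\frac c6\,\ell(\gamma E).
\]
Comparing with Proposition \ref{change}, we get $W^\gamma=e^{m(\gamma,E)}W_E$, where
\begin{equation}\label{m}
m(\gamma,E)=2\pi r(\gamma,\gamma^*f_{\gamma E})-\frac c6\big(\ell(\gamma E)-\ell(E)\big)+\sum_k(-1)^kS_{I_k}(\omega,\omega^\gamma).
\end{equation}
From the definition of $W^\gamma$,
\begin{equation}\label{cocycle}
m(\gamma_1\gamma_2,E)=m(\gamma_1,\gamma_2E)+m(\gamma_2,E).
\end{equation}

Let $\gamma_\tau$ be a smooth path with $\gamma_0=\mathrm{id}$ and initial velocity $\xi$. We claim that $m(\gamma_\tau,E)=o(\tau)$. By Lemma \ref{second} the last term of \eqref{m} is $O(\tau^2)$. Since $\gamma_\tau^*f_{\gamma_\tau E}\to f_E$ uniformly, the first term is
\[
-\frac{c\,\tau}{12}\int_0^{2\pi}(\xi'''+\xi')f_E\,d\theta+o(\tau).
\]
For $I=(a,b)$ we have $\beta_I'''+\beta_I'=0$ and $\beta_I''(a)=\beta_I''(b)=-\cot\frac{b-a}2$. Integration by parts gives
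\begin{align*}
\int_a^b(\xi'''+\xi')\beta_I\,d\theta&=\xi'(a)+\xi'(b)-\big(\xi(b)-\xi(a)\big)\cot\frac{b-a}2\\
&=\xi'(a)+\xi'(b)-2\,\frac d{d\tau}\Big|_{\tau=0}\ln r_{\gamma_\tau I}.
\end{align*}
In the alternating sum over $I_0,\dots,I_{2n-1}$ the values of $\xi'$ cancel. So the first term of \eqref{m} is $\frac c6(\ell(\gamma_\tau E)-\ell(E))+o(\tau)$. This proves the claim.

Now join the identity to a given $\gamma$ by a smooth path $\gamma_s$. By \eqref{cocycle} and the claim,
\[
m(\gamma_{s+\tau},E)-m(\gamma_s,E)=m(\gamma_{s+\tau}\gamma_s^{-1},\gamma_sE)=o(\tau).
\]
Thus $s\mapsto m(\gamma_s,E)$ has derivative zero everywhere, and $m(\gamma,E)=0$.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{main1}
Let $\A$ be a conformal net and $E$ an $n$-interval.

(1) $D(E):=S(\omega,\omega W_E)$ is finite, and
\[
G(E)-G(E')=\frac c6\,\ell(E)-F(E)+F(E')=D(E).
\]

(2) $W_E(1)$ is a number $d_n\in[1,\infty]$ that does not depend on $E$, and $|D(E)|\le\ln d_n$. Moreover $d_2=\mu^{1/2}$, whether or not $\mu$ is finite.

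(3) If $\mu<\infty$, then $W_E=\mu^{(n-1)/2}\E_E$, where $\E_E:\hat\A(E)\to\A(E)$ is the conditional expectation. Hence
\[
G(E)-G(E')=S(\omega,\omega\E_E)-\frac{n-1}2\ln\mu .
\]
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{sumrule} to $\psi_E$, $\psi_{E'}$ and $W_E$. Its hypotheses hold by Theorem \ref{finite} and (T1), and $\langle K_E\rangle=\frac c6\ell(E)$.

(2), (3) $W_E(1)$ is invariant under the inner automorphisms of the factor $\A(E)$, so it is a scalar in $(0,\infty]$. As $\Diff$ acts transitively on $n$-intervals, Theorem \ref{cov} shows that this scalar $d_n$ is independent of $E$. By (1), $D(E')=-D(E)$. Applying \eqref{jensen} to $E$ and to $E'$ gives $|D(E)|\le\ln d_n$, and in particular $d_n\ge1$.

By \eqref{dual}, $W_E^{-1}(1)=W_{E'}(1)=d_n$. So if $d_n<\infty$, then $W_E/d_n$ is a conditional expectation of index $d_n^2$. In particular $\mu=\infty$ forces $d_2=\infty$. If $\mu<\infty$, the inclusion is irreducible, so $W_E$ is a multiple of $\E_E$. Then $d_n<\infty$ and $d_n^2=\mu^{n-1}$.
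\end{proof}

Part (3) is the main conjecture of \cite{X20}. For $n=2$ it is \cite[Th.~1.2]{X26}, which we have not used.

\section{Singular limits and complete rationality}\label{singular}

\subsection{Monotonicity from positivity of the energy}

For $n$-intervals we write $E_1\Subset E_2$ if each component of $E_2$ contains the closure of exactly one component of $E_1$. Then $\hat\A(E_1)\subset\hat\A(E_2)$.

\begin{proposition}\label{mono}
Let $E_1\Subset E_2$. For every normal state $\rho$ of $\A(E_2)$ and every positive $y\in\hat\A(E_1)$,
\[
\rho\big(W_{E_2}(y)\big)\le\rho\big(W_{E_1}(y)\big).
\]
Consequently $D(E_1)\le D(E_2)$.
\end{proposition}

\begin{proof}
Let $R(z)=z^n$. By Theorem \ref{cov} we may assume that $E_j=R^{-1}(J_j)$ for intervals $J_1,J_2$ with $\bar J_1\subset J_2$.

\emph{Step 1: a covariant family of spatial derivatives.}
For an interval $J$ let $E=R^{-1}(J)$. Choose $\gamma_k\in\Diff$ equal to $R$ on $I_k$, and let $\phi_J,\phi_J'$ be the product states of Proposition \ref{change}. They do not depend on the choices. Moreover $\phi_{J_2}$ restricts to $\phi_{J_1}$, and $\phi'_{J_1}$ restricts to $\phi'_{J_2}$. By Proposition \ref{change},
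\[
\delta_J:=\Delta(\phi_JW_E/\phi_J')
\]
is a positive multiple of $e^{-2\pi T(R^*\beta_J)}$.

The operators $\frac1nL_{\pm n}$ and $\frac1nL_0+\frac c{24}(n-\frac1n)$ satisfy the $sl_2$ relations. They generate a unitary representation $U^R$ of the universal cover of the M\"obius group; see \cite{LX04,KL}. Up to a phase $U^R(g)=U(\tilde g)$, where $R\tilde g=gR$. This representation has positive energy, so its translation generators are positive. Up to a phase, $\delta_J^{it}$ is the image under $U^R$ of the flow of $-2\pi\beta_J$. Since $\omega$ is M\"obius invariant, $\Ad U(\tilde g)$ carries $\phi_J,\phi'_J$ to $\phi_{gJ},\phi'_{gJ}$. So Theorem \ref{cov} gives
\begin{equation}\label{covdelta}
U^R(g)\,\delta_J\,U^R(g)^*=\delta_{gJ}.
\end{equation}

\emph{Step 2: comparison of the spatial derivatives.}
We show that
\begin{equation}\label{formineq}
\|\delta_{J_2}^{1/2}\zeta\|\le\|\delta_{J_1}^{1/2}\zeta\|\qquad(\zeta\in\H),
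\end{equation}
by an analytic continuation familiar from the theory of half-sided translations \cite{Bor}. Moving one end point at a time, it suffices to treat two intervals with a common end point. Suppose first that $J_2=(0,\infty)$ and $J_1=(1,\infty)$ in a real line coordinate. Let $P\ge0$ generate the translations in $U^R$, and put $\delta=\delta_{J_2}$. Then
\[
\delta^{it}e^{iP}\delta^{-it}=\exp(ie^{-2\pi t}P),\qquad \delta_{J_1}=e^{iP}\delta e^{-iP},
\]
the second identity by \eqref{covdelta}. If the right side of \eqref{formineq} is finite, then $\zeta=e^{iP}\xi$ with $\xi$ in the domain of $\delta^{1/2}$. On the strip $-\frac12\le\mathrm{Im}\,z\le0$ we have $\mathrm{Im}\,e^{-2\pi z}\ge0$. So the function
\[
z\mapsto\exp(ie^{-2\pi z}P)\,\delta^{iz}\xi
\]
is bounded and continuous on the strip and analytic inside. For real $z$ it equals $\delta^{iz}\zeta$. Hence $\zeta$ lies in the domain of $\delta^{1/2}$, and $\delta^{1/2}\zeta=e^{-iP}\delta^{1/2}\xi$. This vector has norm $\|\delta^{1/2}\xi\|=\|\delta_{J_1}^{1/2}\zeta\|$. For $J_2=(-\infty,0)$ and $J_1=(-\infty,-1)$, argue in the same way with $\zeta=e^{-iP}\xi$ and the function $\exp(-ie^{2\pi z}P)\delta^{iz}\xi$.

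\emph{Step 3: comparison of the weights.}
The algebra $\A(E_1')$ acts standardly on $\H$, so $\phi'_{J_1}$ is given by a cyclic and separating vector $\xi_0$. The GNS representation of $\phi'_{J_1}$ is a tensor product of vacuum representations, with cyclic vector $\bigotimes U(\gamma_k)^*\Omega$. By (N1) in each factor, $\xi_0$ is also cyclic for the subalgebra $\A(E_2')$, on which it gives $\phi'_{J_2}$. Theorem \ref{facts}(2) now yields
\[
\phi_{J_j}W_{E_j}(y)=\|\delta_{J_j}^{1/2}y^{1/2}\xi_0\|^2\qquad(j=1,2)
\]
for positive $y\in\hat\A(E_1)$. By \eqref{formineq},
\begin{equation}\label{wineq}
\phi_{J_2}W_{E_2}(y)\le\phi_{J_1}W_{E_1}(y).
\end{equation}

\emph{Step 4: arbitrary states.}
Let $({\cal K},\eta)$ be the GNS representation of $\phi_{J_2}$. As in Step 3, $\eta$ is cyclic for $\A(E_1)$. Fix $y$. For $\zeta\in{\cal K}$ let $q_j(\zeta)\in[0,\infty]$ be the value of $W_{E_j}(y)$ on the vector functional of $\zeta$. The forms $q_j$ are lower semicontinuous. By \eqref{wineq} applied to $a^*ya$, we have $q_2(a\eta)\le q_1(a\eta)$ for all $a\in\A(E_1)$.

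Let $p_m\in\A(E_1)$ be the spectral projection of $W_{E_1}(y)$ for $[0,m]$. Let $q_1(\zeta)<\infty$, so that $p_m\zeta\to\zeta$. Choose $a_i\in\A(E_1)$ with $a_i\eta\to\zeta$. Since $q_1$ is bounded on $p_m{\cal K}$,
\[
q_2(p_m\zeta)\le\liminf_iq_2(p_ma_i\eta)\le\lim_iq_1(p_ma_i\eta)=q_1(p_m\zeta)\le q_1(\zeta).
\]
Letting $m\to\infty$ gives $q_2(\zeta)\le q_1(\zeta)$. Every normal state of $\A(E_2)$ is a vector state on ${\cal K}$, so the first assertion follows.

Finally, let $k_E(s)$ be the function of Lemma \ref{kosaki} for the weight $\omega W_E$. Taking $\rho=\omega$ we get $k_{E_2}\le k_{E_1}$, and so $D(E_1)\le D(E_2)$.
\end{proof}

\subsection{Computation of the limit}

For conditional expectations the next lemma is a known form of the Pimsner--Popa characterization of the index \cite{BDH}; see also \cite{X25}. We need it for unbounded $W$.

\begin{lemma}\label{small}
Let $N\subset M$ be factors with $\Omega$ cyclic and separating for both. Let $W:M\to N$ be an operator valued weight with $W^{-1}(1)=d\in(0,\infty]$. For every $\lambda>1/d$ there is a positive $x\in M$ with $\|x\|=1$ and $W(x)\le\lambda$.
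\end{lemma}

\begin{proof}
Suppose not. By scaling, $x\ge0$ and $W(x)\le1$ then imply $\|x\|\le1/\lambda$. Let $y\in M$ be positive with $\omega W(y)<\infty$, and let $\epsilon>0$. Put $a=(W(y)+\epsilon)^{-1/2}\in N$, which is $0$ where $W(y)$ is infinite. Then $W(aya)\le1$, so $aya\le1/\lambda$. Since $\omega W(y)<\infty$, we can write $\Omega=a\zeta$ with $\|\zeta\|^2=\omega W(y)+\epsilon$. Thus $\lambda\,\omega(y)\le\omega W(y)+\epsilon$. It follows that $\omega W\ge\lambda\omega$ on $M$.

By Theorem \ref{facts}(2), $\Delta(\omega W/\omega)\ge\lambda\Delta$ as forms, where $\Delta$ is the modular operator of $(M,\Omega)$. Taking inverses and using Theorem \ref{facts}(1) and (5),
\[
\Delta(\omega|_{M'}W^{-1}/\omega|_N)\le\lambda^{-1}\Delta^{-1}.
\]
Evaluate both forms on $\Omega$, using Theorem \ref{facts}(2) for $N'$ with $y=1$. We get $d\le1/\lambda$, a contradiction.
\end{proof}

For $n=2$, Theorem \ref{main1}(1) shows that $D(E)$ is an odd function $D(\ell)$ of $\ell=\ell(E)$. Any two values $\ell_1<\ell_2$ are attained by some $E_1\Subset E_2$. So $D(\ell)$ is non-decreasing by Proposition \ref{mono}.

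\begin{theorem}\label{limit}
In every conformal net, $\lim_{\ell\to\infty}D(\ell)=\frac12\ln\mu$.
\end{theorem}

\begin{proof}
By Theorem \ref{main1}(2), $D(\ell)\le\frac12\ln\mu$. For the opposite inequality choose $2$-intervals $E_1\Subset E_2\Subset\cdots$ with union $I\cup I'$. Then $\ell(E_m)\to\infty$. By (N1), the union of the $\A(E_m)$ is strongly dense in $\A(I)\vee\A(I')=B(\H)$.

Fix $\lambda>\mu^{-1/2}$. By \eqref{dual}, Theorem \ref{main1}(2) and Lemma \ref{small}, there is a positive $x\in\hat\A(E_1)$ with $\|x\|=1$ and $W_{E_1}(x)\le\lambda$. Given $\epsilon>0$, pick a unit vector $\zeta$ with $\|x^{1/2}\zeta-\zeta\|<\epsilon$. By Kaplansky's density theorem there are $m\ge2$ and a unitary $v\in\A(E_m)$ with $\|v\Omega-\zeta\|<\epsilon$. Put $y=v^*x^{1/2}v\in\hat\A(E_m)$. Then
\[
\|y\Omega-\Omega\|<2\epsilon,\qquad \omega W_{E_m}(yy^*)=\omega\big(v^*W_{E_m}(x)v\big)\le\lambda ,
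\]
the last inequality by Proposition \ref{mono}. Using $\frac s{s+\lambda}\,y$ in the infimum of Lemma \ref{kosaki}, we obtain
\[
k_{E_m}(s)\le\Big(\frac\lambda{s+\lambda}+2\epsilon\Big)^2+\frac{s\lambda}{(s+\lambda)^2}.
\]
The sequence $k_{E_m}(s)$ is non-increasing and $\epsilon$ is arbitrary. Hence its limit is at most $\frac\lambda{s+\lambda}$ for every $s>0$.

The integral in Lemma \ref{kosaki} converges absolutely for $E_1$, so monotone convergence applies. By \eqref{log} it gives $\lim_mD(E_m)\ge-\ln\lambda$. Now let $\lambda\downarrow\mu^{-1/2}$.
\end{proof}

\subsection{The singularity of the mutual information}

\begin{theorem}\label{main2}
Let $\A$ be a conformal net with central charge $c$ and global index $\mu\in[1,\infty]$.

(1) For $n$-intervals $E_1\Subset E_2$,
\[
0\le F(E_2)-F(E_1)\le\frac c6\big(\ell(E_2)-\ell(E_1)\big).
\]
In particular $F$ is a locally Lipschitz function of the end points.

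(2) For two intervals, $F(\ell)-\frac c6\ell$ is non-increasing and tends to $-\frac12\ln\mu$ as $\ell\to\infty$. For $\ell\ge0$,
\[
\frac c6\,\ell-\frac12\ln\mu\ \le\ F(\ell)\ \le\ \frac c6\,\ell+F(-\ell).
\]

(3) $\A$ is completely rational if and only if $F(\ell)-\frac c6\ell$ is bounded below. Also, $\mu=1$ if and only if $G(E)=G(E')$ for all $2$-intervals $E$.
\end{theorem}

\begin{proof}
By Theorem \ref{main1},
\[
F(E)-\frac c6\,\ell(E)=F(E')-D(E).
\]
As $E$ increases, $F(E)$ increases and $F(E')$ decreases, by monotonicity of relative entropy. By Proposition \ref{mono}, $D(E)$ increases. This proves the inequalities in (1). Two configurations whose end points differ by at most a small $\epsilon$ both lie between some $E_1\Subset E_2$ with $\ell(E_2)-\ell(E_1)=O(\epsilon)$, locally uniformly. This gives the Lipschitz property.

For $n=2$ the right side above is $F(-\ell)-D(\ell)$. It decreases to $-\frac12\ln\mu$ by Theorems \ref{finite} and \ref{limit}. The upper bound in (2) holds because $D(\ell)\ge D(0)=0$ for $\ell\ge0$. Part (3) follows from (2), Theorem \ref{limit} and the bound $|D|\le\frac12\ln\mu$.
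\end{proof}

For the two intervals in \eqref{LXf},
\[
\ell=\ln\frac{(a_2-\epsilon-a_1)(b_2-a_2)}{(b_2-a_1)\,\epsilon}.
\]
So (2) contains \eqref{LXf}, and extends it to $\mu=\infty$. Further intervals can be added as spectators. For $\mu<\infty$, the limit in the next corollary and its proof are those of \cite[Lemma 4.2]{X26}.

\begin{corollary}
Let $L$ be an interval and $A$ a possibly empty multi-interval, with disjoint closures. Let $L_\epsilon$ be obtained from $L$ by removing closed arcs of chord length $\epsilon$ that decrease to an interior point. Then
\[
\lim_{\epsilon\to0}\Big(G(A\cup L_\epsilon)-\frac c6\ln\epsilon\Big)=G(A\cup L)+\frac12\ln\mu .
\]
Moreover $W_E(1)=\mu^{(n-1)/2}$ for every $n$-interval $E$ with $n\ge2$, also when $\mu=\infty$.
\end{corollary}

\begin{proof}
With $\ell=\ell(L_\epsilon)$ we have $G(L_\epsilon)-\frac c6\ln\epsilon=G(L)+\frac c6\ell-F(\ell)$. This tends to $G(L)+\frac12\ln\mu$ by Theorem \ref{main2}. By the chain rule,
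\[
G(A\cup L_\epsilon)=G(A)+G(L_\epsilon)-S(\omega,\omega|_{\A(A)}\otimes\omega|_{\A(L_\epsilon)}).
\]
The last entropy is bounded by the finite one with $L$ in place of $L_\epsilon$. If $\mu<\infty$ it converges to that value, by strong additivity. This proves the limit in both cases.

Let $\mu=\infty$, and let $E_\epsilon=A\cup L_\epsilon$ have $n$ components. Since $F(E_\epsilon')$ is non-negative and decreases as $\epsilon\to0$, we have $G(E_\epsilon')=\frac c6\ln\epsilon+O(1)$. So $D(E_\epsilon)\to\infty$, and $d_n=\infty$ by Theorem \ref{main1}(2).
\end{proof}

\subsection{Examples and two-dimensional nets}

\subsubsection{Virasoro nets with $c>1$}

When $\mu=\infty$, even the coefficient $c/6$ in \eqref{LXf} can be wrong. For $c>1$, the restriction of $\Vir_c$ to the real line embeds in the $U(1)$-current net, and the embedding preserves the vacuum state \cite[\S4]{BSM}, \cite[\S3.2]{Tan}. The current net is a subnet of the net of one complex free fermion. Monotonicity of relative entropy and \cite[Th.~3.18]{LX} give
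\[
F_{\Vir_c}(\ell)\le\frac16\ln(1+e^\ell).
\]
By Theorem \ref{main1}, $D(\ell)\ge\frac{c-1}6\,\ell-\frac16\ln(1+e^{-\ell})$. So the term $S(\omega,\omega W_E)$ can be of the same order as the leading singularity.

\subsubsection{Two-dimensional nets}

Let $\B$ be a local conformal net on the Einstein cylinder \cite{KL2}. It is covariant under the product of two copies of the universal cover of $\Diff$, acting on the null coordinates. It has two commuting stress-energy tensors $T_\pm$ with central charges $c_\pm$. A double cone $O$ has null projections $O^\pm\subset S^1$, and its causal complement has projections $(O^\pm)'$.

We take the following usual properties as part of the definition. The analogue of (N1) holds for double cones. If $\gamma$ is the identity on $O$, then $U(\gamma)$ commutes with $\B(O)$. The modular operator of $(\B(O),\Omega)$ is
\[
\exp\big(-2\pi(T_+(\beta_{O^+})+T_-(\beta_{O^-}))\big).
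\]
We assume in addition that $L_0^++L_0^-$ has discrete spectrum, that $\B$ is split, and that the mutual information of separated double cones is finite.

Any $2n$ mutually spacelike points are the spatial corners of a cycle of $2n$ double cones. Let $E$ be the union of every second one, and $E'$ the union of the others. We call $E$ an \emph{$n$-cone}. Its projections $E^\pm$ are $n$-intervals. Define $F(E)$ as before; it is finite by the chain rule and monotonicity.

\begin{theorem}\label{main3}
Suppose that for some $n$-cone the inclusion $\B(E)\subset\B(E')'$ is irreducible, with a conditional expectation $\E_E$ of finite index $\nu$. Then for all $n$-cones
\[
\frac{c_+}6\,\ell(E^+)+\frac{c_-}6\,\ell(E^-)-F(E)+F(E')=S(\omega,\omega\E_E)-\frac12\ln\nu ,
\]
and the right side has modulus at most $\frac12\ln\nu$. In particular it vanishes if $\B(E)=\B(E')'$.
\end{theorem}

\begin{proof}
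We verify the properties on which \S\ref{duality} is based. Let $\V$ consist of pairs $f=(f^+,f^-)$, and let $T(f)$ be the closure of $T_+(f^+)+T_-(f^-)$. Put $\beta_O=(\beta_{O^+},\beta_{O^-})$. Restrictions to $O$ and supports in $\bar O$ are understood componentwise, with respect to $O^\pm$.

Properties (N1), (N2) and \eqref{BW} are assumed. Since the spectrum is discrete, $\H$ is a direct sum of tensor products of unitary lowest weight Virasoro modules. So (T1) and (T3) follow from the chiral statements, with $L_0^++L_0^-$ in place of $L_0$, and with $r(\gamma,f)$ the sum of the two chiral terms. For (T2), let $f$ be supported in $\bar O$. Mollifying $f$ and using (T1), we see that $e^{itT(f)}$ commutes with $\B(O_1)$ whenever $\bar O_1\subset O'$. By (N1) it lies in $\B(O)$.

Lemmas \ref{local} and \ref{second} and Proposition \ref{change} use only these properties. They therefore hold with
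\[
f_E=(f_{E^+},f_{E^-}),\qquad K_E=2\pi T(f_E)+\frac{c_+}6\,\ell(E^+)+\frac{c_-}6\,\ell(E^-).
\]
In the proof of Theorem \ref{cov}, the first two terms of \eqref{m} are now sums over the two chiralities. They cancel to first order in each chirality by the same integration by parts. The group is connected by smooth paths, so $W_E$ is covariant.

The group also acts transitively on $n$-cones. Hence the hypothesis holds for all $E$, and $W_E=d\,\E_E$ with $d$ independent of $E$. By \eqref{dual}, $d^2=\nu$. Proposition \ref{sumrule} gives the identity, and \eqref{jensen} applied to $E$ and $E'$ gives the bound.
\end{proof}

Suppose that the hypothesis holds for $n=2$, and let $E$ increase so that the gaps close in one or both null directions. Then $F(E')$ decreases, so
\[
F(E)=\frac{c_+}6\,\ell(E^+)+\frac{c_-}6\,\ell(E^-)+O(1).
\]
This is the identification of the logarithmic coefficients asked for in \cite[\S4]{KF}. It fails for $\Vir_c\otimes\Vir_c$ with $c>1$, by the preceding example.

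\end{document}
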